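# Flat presentable categories are dualizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanda, using a result of Stefanich, proved that the dualizable linear categories are the Grothendieck categories satisfying Ab4\* and Ab6. We reach the same conclusion under a much weaker hypothesis: it suffices that tensoring with the category takes fully faithful functors to conservative ones. We also prove that, over an arbitrary presentably monoidal ∞-category, a presentable module is dualizable if and only if it is flat. Over spectra this is a theorem of Efimov.

## 1. Introduction

A *Roos category* is a Grothendieck category satisfying Ab4\* and Ab6. By Roos's theorem [Ro], these are exactly the categories equivalent to $(\operatorname{Mod}\Lambda)/\mathcal T$, where $\Lambda$ is a ring and $\mathcal T$ is a localizing subcategory closed under products.

Let $\mathcal V$ be a presentably monoidal ∞-category. All $\mathcal V$-modules below are presentable, and all module maps preserve colimits. An *embedding* is a fully faithful module map. A right module $\mathcal C$ is *flat* if $\mathcal C\otimes_{\mathcal V}i$ is fully faithful for every embedding $i$ of left modules. Dualizable modules are flat for formal reasons.

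When $\mathcal V=\operatorname{Mod}R$ is the ordinary category of modules over a commutative ring, $\mathcal V$-modules are the locally presentable $R$-linear categories, and $\otimes_{\mathcal V}$ is the tensor product $\boxtimes_R$ of [BCJ, K].

### Previously known results

- Kanda [K, Theorem 3.5] proved that a dualizable $R$-linear Grothendieck category whose dual is Grothendieck is a Roos category, and conversely. Stefanich [St] had shown that every dualizable cocomplete $R$-linear category is Grothendieck. Hence "dualizable" and "Roos" are equivalent [K, Corollary 3.7].
- Levy, Liang and Sosnilo [LLS] proved the analogue for additive ∞-categories. The dualizable ones are the separated Grothendieck prestable categories satisfying AB4\* and AB6.
- Over a symmetric monoidal base, Ramzi [Ra, §1] characterized dualizable modules as retracts of enriched presheaf categories, extending Lurie's theorem for spectra.
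- Efimov [E, §5] proved that flatness implies dualizability when $\mathcal V$ is the category of spectra. The case of a rigid stable base reduces to this. An analogue for sup-lattices is due to Joyal and Tierney [JT].

### New results

Gabriel–Popescu presentations over a general base are defined in §3, where we show that they always exist.

**Theorem A.** *Let $\mathcal V$ be any presentably monoidal ∞-category and $\mathcal C$ a right $\mathcal V$-module. The following are equivalent.*

1. *$\mathcal C$ is dualizable.*
2. *$\mathcal C$ is flat.*
3. *For every embedding $i$, the functor $\mathcal C\otimes_{\mathcal V}i$ is full on homotopy categories.*
4. *Every (equivalently, some) Gabriel–Popescu presentation $Q:\mathcal P\to\mathcal C$ preserves small limits and cotensors by objects of $\mathcal V$.*

The base need not be symmetric, stable, additive or rigid. In Kanda's setting, still weaker hypotheses suffice.

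**Theorem B.** *Let $\mathcal C$ be a locally presentable $R$-linear category, not assumed abelian. The following are equivalent.*

1. *$\mathcal C$ is a Roos category.*
2. *$\mathcal C$ is dualizable.*
3. *$\mathcal C$ is flat.*
4. *$\mathcal C\boxtimes_R i$ is conservative for every embedding $i$.*
5. *$\mathcal C$ is abelian, and $\mathcal C\boxtimes_R i$ is faithful for every embedding $i$.*

Testing only on left exact embeddings separates Ab6 from Ab4\*.

**Theorem C.** *Let $\mathcal C$ be a locally presentable $R$-linear category. Then $\mathcal C\boxtimes_R i$ is fully faithful for every left exact embedding $i$ if and only if both of the following hold in $\mathcal C$.*

- *(AB5) Filtered colimits commute with finite limits.*
- *(AB6, product form) For every small family of filtered diagrams $d_j:I_j\to\mathcal C$, the canonical map*
$$\operatorname*{colim}_{(i_j)\in\prod_j I_j}\ \prod_j d_j(i_j)\longrightarrow\prod_j\operatorname*{colim}_{I_j}d_j$$
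*is invertible.*

To my knowledge, the following are new:

- the implications (2)⇒(1) over a general base and (3)⇒(1) in Theorem A;
- the implications from (3), (4) and (5) to (1) in Theorem B;
- the "only if" part of Theorem C.

The proof of Theorem B does not use the Kanda–Stefanich implication (2)⇒(1), and contains it as a special case. Section 8 gives three examples showing the limits of these statements.

The idea of testing flatness on glued categories, in order to control composites of left and right adjoints, comes from Efimov's proof. He concludes using the AB6 criterion for dualizability of stable categories. We use a gluing construction that works over any base. In place of the AB6 criterion, we evaluate this construction on the coevaluation object of a Gabriel–Popescu presentation.

## 2. Conventions

In §§2–5, "category" means ∞-category. We write $\mathcal S$ for spaces, $f^r$ for the right adjoint of $f$, and $\operatorname{Fun}_{\mathcal V}(-,-)$ for the presentable category of module maps. In a right module, the cotensor $(-)^v$ is the right adjoint of $-\otimes v$.

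A *localization* is a functor $Q$ with a fully faithful right adjoint. An object is *local* if it lies in the essential image of $Q^r$.

We use the following standard facts ([HTT, §5.5.3], [HA, §§4.6.2, 4.8]).

**Limits and colimits.** Limits and colimits of modules are computed in $\mathrm{Pr}^L$. There, limits are limits of underlying categories, and a colimit is the limit of the diagram of right adjoints. The functor $\mathcal C\otimes_{\mathcal V}-$ preserves colimits and commutes with tensoring by presentable categories. In particular, it acts on natural transformations of module maps. For small $I$ we have $\mathcal C\otimes\operatorname{Fun}(I,\mathcal S)\simeq\operatorname{Fun}(I,\mathcal C)$. A map in $\mathrm{Pr}^L$ has conservative right adjoint exactly when its image generates the target under colimits.

**Duality.** For a right module $\mathcal P$, let $\mathcal P^\vee$ be the left module $\operatorname{Fun}_{\mathcal V}(\mathcal P,\mathcal V)$. We call $\mathcal P$ *dualizable* if
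$$\mathcal N\otimes_{\mathcal V}\mathcal P^\vee\to\operatorname{Fun}_{\mathcal V}(\mathcal P,\mathcal N)$$
is an equivalence for all right modules $\mathcal N$. This property passes to retracts. If it holds, let $\delta\in\mathcal P\otimes_{\mathcal V}\mathcal P^\vee$ correspond to $\mathrm{id}_{\mathcal P}$. For every left module $\mathcal E$ there is then an equivalence
$$\operatorname{Fun}_{\mathcal V}(\mathcal P^\vee,\mathcal E)\xrightarrow{\ \sim\ }\mathcal P\otimes_{\mathcal V}\mathcal E,\qquad F\mapsto(\mathcal P\otimes_{\mathcal V}F)(\delta).\tag{2.1}$$
Postcomposition with an embedding is fully faithful, so dualizable modules are flat.

**Notation.** For a right module $\mathcal C$, a left module $\mathcal D$ and a map $f$ of left modules, put $\mathcal D_{\mathcal C}=\mathcal C\otimes_{\mathcal V}\mathcal D$ and $f_{\mathcal C}=\mathcal C\otimes_{\mathcal V}f$. A map $Q:\mathcal P\to\mathcal C$ of right modules induces $Q_{\mathcal D}:\mathcal D_{\mathcal P}\to\mathcal D_{\mathcal C}$.

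## 3. Gabriel–Popescu presentations

**Lemma 3.1.** *If a module map $Q:\mathcal P\to\mathcal C$ is a localization, then so is $Q_{\mathcal D}$ for every left module $\mathcal D$.*

*Proof.* For presentable $\mathcal Y$, the category $\mathcal C\otimes\mathcal Y$ consists of the limit-preserving functors $\mathcal Y^{\mathrm{op}}\to\mathcal C$ [HA, 4.8.1.17]. The right adjoint of $Q\otimes\mathcal Y$ is postcomposition with $Q^r$, so it is fully faithful.

By the bar construction, $Q_{\mathcal D}$ is a colimit of the maps $Q\otimes\mathcal V^{\otimes n}\otimes\mathcal D$. Its right adjoint is therefore a limit of fully faithful functors, and is fully faithful. ∎

**Definition 3.2.** A *Gabriel–Popescu presentation* of $\mathcal C$ is a module map $Q:\mathcal P\to\mathcal C$ such that $\mathcal P$ is dualizable, $Q$ is a localization, and $\delta$ is local for $Q_{\mathcal P^\vee}$.

The last condition generalizes the fact that, in the classical Gabriel–Popescu theorem, the module $\Lambda=\operatorname{Hom}(U,U)$ is local.

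For a set $A$, the module $\mathcal V^A$ is both the product and the coproduct of $A$ copies of $\mathcal V$. It is dualizable, and evaluation at its standard generators $e_a$ gives $\operatorname{Fun}_{\mathcal V}(\mathcal V^A,\mathcal N)\simeq\mathcal N^A$.

**Lemma 3.3.** *Let $\mathcal P$ be dualizable, and let the module map $Q:\mathcal P\to\mathcal C$ be a localization. Suppose there is an adjunction of module maps $j:\mathcal V^A\rightleftarrows\mathcal P:g$ such that $g$ is conservative and every $je_a$ is local. Then $Q$ is a Gabriel–Popescu presentation.*

*Proof.* Identify $Q_{\mathcal P^\vee}$ with postcomposition $\operatorname{Fun}_{\mathcal V}(\mathcal P,\mathcal P)\to\operatorname{Fun}_{\mathcal V}(\mathcal P,\mathcal C)$. We must show that
$$\operatorname{Map}(\Phi,\mathrm{id}_{\mathcal P})\to\operatorname{Map}(Q\Phi,Q)\tag{3.1}$$
is an equivalence for all $\Phi\in\operatorname{Fun}_{\mathcal V}(\mathcal P,\mathcal P)$. The class of $\Phi$ for which this holds is closed under colimits.

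The image of $j$ generates $\mathcal P$ under colimits, so precomposition with $j$ is conservative. Its left adjoint is precomposition with $g$. Hence the functors $\Psi g$, for module maps $\Psi:\mathcal V^A\to\mathcal P$, generate $\operatorname{Fun}_{\mathcal V}(\mathcal P,\mathcal P)$ under colimits.

For $\Phi=\Psi g$, the map (3.1) becomes $\operatorname{Map}(\Psi,j)\to\operatorname{Map}(Q\Psi,Qj)$. This is the product over $a\in A$ of the maps
$$\operatorname{Map}(\Psi e_a,je_a)\to\operatorname{Map}(Q\Psi e_a,Qje_a),$$
which are equivalences because $je_a$ is local. ∎

The next construction is the usual one by enriched presheaves on the $\kappa$-compact objects; compare [Ra, §1]. We give the details because $\mathcal V$ need not be symmetric.

**Lemma 3.4.** *Every right module $\mathcal C$ has a Gabriel–Popescu presentation.*

*Proof.* Choose a regular cardinal $\lambda$ such that $\mathcal V$ and $\mathcal C$ are $\lambda$-compactly generated. Choose a regular $\kappa\ge\lambda$ such that $(-)^v:\mathcal C\to\mathcal C$ preserves $\kappa$-filtered colimits for every $\lambda$-compact $v$.

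Let $A$ be a set of representatives of the $\kappa$-compact objects of $\mathcal C$. Put $\mathcal P_0=\mathcal V^A$, and let $U:\mathcal P_0\to\mathcal C$ be the module map with $Ue_a=a$. Since
$$\operatorname{Map}(v,(U^rc)_a)\simeq\operatorname{Map}(a,c^v),$$
the functor $U^r$ preserves $\kappa$-filtered colimits.

The presentably monoidal category $\mathcal W=\operatorname{Fun}_{\mathcal V}(\mathcal P_0,\mathcal P_0)$ acts on $\operatorname{Fun}_{\mathcal V}(\mathcal P_0,\mathcal C)$ on the right. Let $\Lambda\in\operatorname{Alg}(\mathcal W)$ be the endomorphism algebra of $U$ [HA, §4.7.1]. Its underlying object is the value at $U$ of the right adjoint of $U\circ-$, and its action $\rho:U\Lambda\to U$ is the counit. The functor $U\circ-$ is $U^A:\mathcal P_0^A\to\mathcal C^A$, so $\rho$ induces equivalences
$$\Lambda e_a\xrightarrow{\ \sim\ }U^ra.\tag{3.2}$$

Put
$$\mathcal P=\operatorname{LMod}_\Lambda(\mathcal P_0)\simeq\operatorname{LMod}_\Lambda(\mathcal W)\otimes_{\mathcal W}\mathcal P_0,$$
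where the equivalence is [HA, 4.8.4.6]. The first factor is dualizable over $\mathcal W$ [HA, 4.8.4.8] and the second is dualizable over $\mathcal V$. Hence $\mathcal P$ is dualizable over $\mathcal V$. The free–forgetful adjunction $j:\mathcal P_0\rightleftarrows\mathcal P:g$ is an adjunction of module maps, with $g$ conservative and $gj=\Lambda$.

The right $\Lambda$-module $U$ defines a module map $Q=U\otimes_\Lambda-:\mathcal P\to\mathcal C$ [HA, 4.8.4.1]. It satisfies $Qj=U$ and carries the counit $jgj\to j$ to $\rho$. Thus $gQ^r=U^r$, and $g$ carries the unit $je_a\to Q^rQje_a$ to (3.2). This unit is therefore invertible. By a triangle identity, so is the counit $QQ^ra\to a$.

Since $g$ is conservative and preserves colimits, $Q^r$ preserves $\kappa$-filtered colimits. Every object of $\mathcal C$ is a $\kappa$-filtered colimit of objects of $A$, so the counit $QQ^r\to\mathrm{id}$ is invertible everywhere. Lemma 3.3 now applies. ∎

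## 4. Test embeddings

A *square* $\Sigma$ consists of maps of left modules
$$\begin{array}{ccc}\mathcal B&\xrightarrow{\ p\ }&\mathcal D\\ {\scriptstyle q}\downarrow&&\downarrow{\scriptstyle F}\\ \mathcal X&\xrightarrow{\ H\ }&\mathcal E\end{array}$$
and a transformation of module maps $\alpha:Hq\Rightarrow Fp$, not necessarily invertible. For a right module $\mathcal C$, the mate of $\alpha_{\mathcal C}$ is
$$\beta_{\mathcal C}:\ q_{\mathcal C}p_{\mathcal C}^r\to H_{\mathcal C}^rH_{\mathcal C}q_{\mathcal C}p_{\mathcal C}^r\to H_{\mathcal C}^rF_{\mathcal C}p_{\mathcal C}p_{\mathcal C}^r\to H_{\mathcal C}^rF_{\mathcal C}.$$
Here $p_{\mathcal C}^r$ means $(p_{\mathcal C})^r$, and likewise for $H$. We call $\Sigma$ *exact* if $\beta_{\mathcal V}$ is invertible.

**Proposition 4.1.** *For each square $\Sigma$ there is a map of left modules $i:\mathcal K\to\mathcal L$ with the following properties, for every right module $\mathcal C$.*

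*(a) These are equivalent: $\beta_{\mathcal C}$ is invertible; $i_{\mathcal C}$ is fully faithful; $i_{\mathcal C}$ is full on homotopy categories. In particular, $i$ is an embedding if $\Sigma$ is exact.*

*(b) Suppose $\mathcal V=\operatorname{Mod}R$, and let $c:Y\to Z$ be a component of $\beta_{\mathcal C}$. If $i_{\mathcal C}$ is conservative (respectively faithful), then so is the pushout functor $c_!:(\mathcal X_{\mathcal C})_{Y/}\to(\mathcal X_{\mathcal C})_{Z/}$.*

*(c) If $\Sigma$ is exact and $F$ is left exact, then $i$ is left exact.*

*Proof.* **Construction.** Given module maps $f_0,f_1:\mathcal N\to\mathcal M$, we can freely adjoin to $\mathcal M$ a transformation $f_0\Rightarrow f_1$, by forming the pushout of
$$\mathcal M\longleftarrow\mathcal N\otimes\operatorname{PSh}(\partial\Delta^1)\longrightarrow\mathcal N\otimes\operatorname{PSh}(\Delta^1).$$
A module map out of this pushout is a module map $h$ out of $\mathcal M$ together with a transformation $\theta:hf_0\Rightarrow hf_1$.

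Passing to right adjoints identifies the pushout with the category of pairs $(m,\ f_1^rm\to f_0^rm)$. The right adjoint of the map classified by $(h,\theta)$ sends $y$ to $h^ry$, equipped with the arrow $f_1^rh^ry\to f_0^rh^ry$ conjugate to $\theta$.

Write $\iota$ for coproduct inclusions, and define:

- $\mathcal K$, from $\mathcal D\oplus\mathcal X$, by adjoining $\iota_{\mathcal X}q\Rightarrow\iota_{\mathcal D}p$;
- $\mathcal L$, from $\mathcal D\oplus\mathcal E\oplus\mathcal X$, by adjoining $\iota_{\mathcal E}F\Rightarrow\iota_{\mathcal D}$ and $\iota_{\mathcal X}\Rightarrow\iota_{\mathcal E}H$.

Let $i:\mathcal K\to\mathcal L$ be classified by $\iota_{\mathcal D}$, $\iota_{\mathcal X}$ and the composite
$$\iota_{\mathcal X}q\Rightarrow\iota_{\mathcal E}Hq\overset{\alpha}{\Rightarrow}\iota_{\mathcal E}Fp\Rightarrow\iota_{\mathcal D}p.$$

This construction commutes with $\mathcal C\otimes_{\mathcal V}-$. Thus $i_{\mathcal C}$ is the result of the same construction in $\mathrm{Pr}^L$, applied to $\mathcal C\otimes_{\mathcal V}\Sigma$. We now compute it, dropping the subscript $\mathcal C$.

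**Computation.** By the description above and adjunction,
$$\mathcal K=\{(d,x,\ \xi:qp^rd\to x)\},\qquad \mathcal L=\{(d,e,x,\ s:Fd\to e,\ t:H^re\to x)\}.$$
The functor $i^r$ sends $(d,e,x,s,t)$ to $(d,x)$ with the arrow
$$p^rd\to p^rF^re\to q^rH^re\to q^rx.$$
The composite of the first two maps is adjoint to $Hqp^rd\xrightarrow{\alpha}Fpp^rd\to Fd\xrightarrow{s}e$. Therefore
$$i^r(d,e,x,s,t)=(d,\ x,\ t\circ H^r(s)\circ\beta(d)).$$

We claim that
$$i(d,x,\xi)=(d,\ Fd,\ x',\ \mathrm{id},\ H^rFd\to x'),\qquad x'=x\sqcup_{qp^rd}H^rFd,\tag{4.1}$$
with unit $\eta=(\mathrm{id}_d,\ x\to x')$.

Indeed, consider a map from the right side of (4.1) to $y=(d_1,e_1,x_1,s_1,t_1)$. Its $\mathcal D$-component $f:d\to d_1$ determines its $\mathcal E$-component, up to contractible choice, to be $s_1\circ Ff$. The remaining datum is an extension of $t_1\circ H^r(s_1\circ Ff)$ along $H^rFd\to x'$. By the pushout property and naturality of $\beta$, these data are exactly a map $(d,x,\xi)\to i^ry$. This proves the claim.

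**(a)** If $\beta$ is invertible, then so is $\eta$. Hence $i$ is fully faithful, and in particular full.

Conversely, suppose $i$ is full on homotopy categories. Fix $d$ and put $z=(d,qp^rd,\mathrm{id})$, so that $\eta_z=(\mathrm{id}_d,\beta(d))$. The counit $\varepsilon_{iz}:ii^riz\to iz$ is homotopic to $i(\zeta)$ for some $\zeta:i^riz\to z$. Then
$$\eta_z\zeta\simeq i^ri(\zeta)\circ\eta_{i^riz}\simeq i^r(\varepsilon_{iz})\circ\eta_{i^riz}\simeq\mathrm{id}.$$
So the $\mathcal D$-component of $\zeta$, and hence that of $\zeta\eta_z$, is homotopic to $\mathrm{id}_d$. The projection $\operatorname{Map}(z,z)\to\operatorname{Map}(d,d)$ is an equivalence, so $\zeta\eta_z\simeq\mathrm{id}$. Thus $\eta_z$ is invertible, and so is $\beta(d)$.

**(b)** Let $c=\beta(d)$. The functor $\mathcal X_{qp^rd/}\to\mathcal K$, $(x,\xi)\mapsto(d,x,\xi)$, is a faithful and conservative functor of ordinary categories. By (4.1), its composite with $i$ equals $c_!$ followed by another functor. The assertion follows.

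**(c)** The projections $\mathcal K\to\mathcal D\times\mathcal X$ and $\mathcal L\to\mathcal D\times\mathcal E\times\mathcal X$ are conservative right adjoints, so they preserve and detect limits. When $\beta$ is invertible, $i(d,x,\xi)$ has components $(d,Fd,x)$, and each depends left exactly on $(d,x,\xi)$. ∎

## 5. Proof of Theorem A

Let $Q:\mathcal P\to\mathcal C$ be a Gabriel–Popescu presentation. For a map $H:\mathcal X\to\mathcal E$ of left modules, the equivalence $H_{\mathcal C}Q_{\mathcal X}\simeq Q_{\mathcal E}H_{\mathcal P}$ has a mate
$$\gamma_H:\ Q_{\mathcal X}H_{\mathcal P}^r\longrightarrow H_{\mathcal C}^rQ_{\mathcal E}.$$
We need two cases.

- If $H:\mathcal V\to\operatorname{Fun}(I,\mathcal V)$ is the constant diagram functor, then $\gamma_H(M)$ is the comparison map $Q(\lim_IM)\to\lim_IQM$.
- If $H=-\otimes v:\mathcal V\to\mathcal V$, then $\gamma_H(M)$ is the comparison map $Q(M^v)\to(QM)^v$.

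The main point is that every such comparison map is detected by an embedding.

**Proposition 5.1.** *For every $H:\mathcal X\to\mathcal E$ and every $M\in\mathcal E_{\mathcal P}$, there is an exact square for which the arrow $\gamma_H(M)$ is equivalent to a component of $\beta_{\mathcal C}$.*

*Proof.* Put $\mathcal D=\mathcal P^\vee$. By (2.1) there is a module map $F:\mathcal D\to\mathcal E$ with $F_{\mathcal P}\delta\simeq M$. Form the limit of left modules
$$\mathcal B=(\mathcal X\times\mathcal D)\times_{\mathcal E\times\mathcal E}\operatorname{Fun}(\Delta^1,\mathcal E)=\{(x,d,\ Hx\to Fd)\}.$$
Let $q$ and $p$ be its projections to $\mathcal X$ and $\mathcal D$, and let $\alpha$ be the tautological transformation. Then
$$p^rd=(H^rFd,\ d,\ HH^rFd\to Fd),$$
and $\beta_{\mathcal V}$ is the identity of $H^rF$. So the square is exact.

Since $\mathcal P$ is dualizable, it is flat. Proposition 4.1(a) therefore shows that $\beta_{\mathcal P}$ is invertible.

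Put $d=Q_{\mathcal D}\delta$. Using $Q_{\mathcal X}q_{\mathcal P}\simeq q_{\mathcal C}Q_{\mathcal B}$ and $Q_{\mathcal E}M\simeq F_{\mathcal C}d$, we obtain a diagram
$$\begin{array}{ccc}
Q_{\mathcal X}q_{\mathcal P}p_{\mathcal P}^r\delta&\xrightarrow{\ Q_{\mathcal X}\beta_{\mathcal P}(\delta)\ }&Q_{\mathcal X}H_{\mathcal P}^rM\\[2pt]
{\scriptstyle q_{\mathcal C}\gamma_p(\delta)}\downarrow&&\downarrow{\scriptstyle\gamma_H(M)}\\[2pt]
q_{\mathcal C}p_{\mathcal C}^rd&\xrightarrow{\quad\beta_{\mathcal C}(d)\quad}&H_{\mathcal C}^rF_{\mathcal C}d.
\end{array}$$
It commutes: under $H_{\mathcal C}\dashv H_{\mathcal C}^r$, both composites correspond to $Q_{\mathcal E}$ applied to
$$H_{\mathcal P}q_{\mathcal P}p_{\mathcal P}^r\delta\xrightarrow{\ \alpha_{\mathcal P}\ }F_{\mathcal P}p_{\mathcal P}p_{\mathcal P}^r\delta\to F_{\mathcal P}\delta.$$

The top arrow is invertible. The mate $\gamma_p(\delta)$ is the composite
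$$Q_{\mathcal B}p_{\mathcal P}^r\delta\to Q_{\mathcal B}p_{\mathcal P}^rQ_{\mathcal D}^rd\simeq Q_{\mathcal B}Q_{\mathcal B}^rp_{\mathcal C}^rd\to p_{\mathcal C}^rd.$$
Its first map is induced by the unit at $\delta$, which is invertible because $\delta$ is local. Its last map is a counit, which is invertible by Lemma 3.1. So the left arrow of the diagram is invertible too, and $\gamma_H(M)$ is equivalent to $\beta_{\mathcal C}(d)$. ∎

*Proof of Theorem A.* The implication (1)⇒(2) was noted in §2, and (2)⇒(3) is trivial.

Assume (3). By Proposition 4.1(a), $\beta_{\mathcal C}$ is invertible for every exact square. By Proposition 5.1, all the maps $\gamma_H(M)$ are invertible, for any Gabriel–Popescu presentation $Q$. Thus every such $Q$ preserves limits and cotensors. At least one exists by Lemma 3.4.

Finally, suppose some presentation $Q$ preserves limits and cotensors. By the adjoint functor theorem, $Q$ has a left adjoint $L$. The canonical transformation $L(-\otimes v)\to L(-)\otimes v$ is conjugate to $Q((-)^v)\to(Q-)^v$, so it is invertible. Hence $L\dashv Q$ is an adjunction of module maps [HA, §7.3.2].

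In the adjoint triple $L\dashv Q\dashv Q^r$, the functor $Q^r$ is fully faithful, so $L$ is as well. Therefore $QL\simeq\mathrm{id}_{\mathcal C}$ as module maps. So $\mathcal C$ is a retract of $\mathcal P$, and is dualizable. ∎

Taking $\mathcal V$ to be connective spectra and applying the theorem of [LLS] quoted in §1 gives the following.

**Corollary 5.2.** *A presentable additive ∞-category is flat among presentable additive ∞-categories if and only if it is separated Grothendieck prestable and satisfies AB4\* and AB6.*

## 6. Proof of Theorem B

Now $\mathcal V=\operatorname{Mod}R$, and all modules are ordinary categories. The implication (1)⇒(2) is [K, Corollary 3.2]. The implications (2)⇒(3)⇒(4) are formal, and (1) and (3) together give (5). It remains to deduce (1) from (4) or from (5).

**Step 1: a presentation by a ring.** Choose a small dense full subcategory $A\subset\mathcal C$. Let $U=\bigoplus_{a\in A}a$, with inclusions $\iota_a$ and projections $\pi_a$, and let $\Lambda=\operatorname{End}(U)$. The faithful functor
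$$S=\operatorname{Hom}(U,-):\mathcal C\to\operatorname{Mod}\Lambda$$
has the $R$-linear left adjoint $Q=-\otimes_\Lambda U$.

The functor $S$ is also full. Let $\varphi:SX\to SY$ be $\Lambda$-linear. For $h:a\to X$, put $\varphi_a(h)=\varphi(h\pi_a)\iota_a$. For $u:b\to a$ in $A$, linearity with respect to $\iota_au\pi_b$ gives $\varphi_b(hu)=\varphi_a(h)u$. By density there is $f:X\to Y$ with $\varphi_a(h)=fh$ for all $a$ and $h$. For every $m:U\to X$ and every $a$,
$$\varphi(m)\iota_a=\varphi(m\iota_a\pi_a)\iota_a=fm\iota_a.$$
So $\varphi=Sf$.

Thus $Q$ is a localization, and $\Lambda=SU$ is local. The category $\operatorname{Mod}\Lambda$ is dualizable by the Eilenberg–Watts theorem. Lemma 3.3, applied with $j=-\otimes_R\Lambda$, shows that $Q$ is a Gabriel–Popescu presentation. We do not yet know that $Q$ is left exact.

**Step 2: a comparison map $c:Q(\lim M)\to\lim QM$ that is epic is invertible.** Write $c:Y\to Z$. By Propositions 5.1 and 4.1(b), the pushout functor $c_!:\mathcal C_{Y/}\to\mathcal C_{Z/}$ is conservative in case (4) and faithful in case (5).

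In case (4), regard $c$ as a morphism $(Y,\mathrm{id})\to(Z,c)$ of $\mathcal C_{Y/}$. Its image under $c_!$ is a coprojection $Z\to Z\sqcup_YZ$, which is invertible because $c$ is epic. Hence $c$ is invertible.

In case (5), the faithful left adjoint $c_!$ has monic unit. Its unit at $(Y,\mathrm{id})$ is $c$, and the forgetful functor $\mathcal C_{Y/}\to\mathcal C$ preserves monomorphisms. So $c$ is both monic and epic in an abelian category, and is invertible.

**Step 3: the kernel of $Q$.** Let $\mathcal T=\{M\mid QM=0\}$. Since $Q$ preserves colimits, $\mathcal T$ is closed under quotients, extensions and direct sums.

Every map to $0$ is epic. So by Step 2, $\lim QM=0$ implies $\lim M\in\mathcal T$, for any small diagram $M$. This has two consequences:

- $\mathcal T$ is closed under products;
- if $Qf$ is monic, then $\ker f\in\mathcal T$.

Applying the second to $M\to M/M'$, for $M'\subset M\in\mathcal T$, shows that $\mathcal T$ is closed under submodules. Thus $\mathcal T$ is a localizing subcategory closed under products.

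**Step 4: $Qf$ is invertible if and only if $\ker f$ and $\operatorname{coker}f$ lie in $\mathcal T$.** "Only if" follows from Step 3 and right exactness of $Q$.

Conversely, suppose the kernel and cokernel of $f:M\to N$ lie in $\mathcal T$. By right exactness, $QM\to Q(\operatorname{im}f)$ is invertible and $Q(\operatorname{im}f)\to QN$ is epic. The latter map is the comparison map
$$Q\ker(N\to\operatorname{coker}f)\longrightarrow\ker(QN\to Q\operatorname{coker}f)=QN.$$
It is invertible by Step 2.

**Conclusion.** The functor $Q$ and the Gabriel quotient functor $\operatorname{Mod}\Lambda\to(\operatorname{Mod}\Lambda)/\mathcal T$ are localizations that invert the same morphisms. They therefore have the same local objects, and $\mathcal C\simeq(\operatorname{Mod}\Lambda)/\mathcal T$. By Step 3 and Roos's theorem, $\mathcal C$ is a Roos category. ∎

## 7. Proof of Theorem C

**Necessity.** We use two commuting squares, both with $\mathcal X=\mathcal V=\operatorname{Mod}R$.

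For $I$ filtered and $K$ finite, take
$$\mathcal B=\operatorname{Fun}(I,\mathcal V),\qquad\mathcal D=\operatorname{Fun}(I\times K,\mathcal V),\qquad\mathcal E=\operatorname{Fun}(K,\mathcal V).$$
Let $p$ and $H$ form diagrams constant in $K$, and let $q$ and $F$ be colimits over $I$. Then $\beta_{\mathcal C}$ is the canonical map $\operatorname{colim}_I\lim_K\to\lim_K\operatorname{colim}_I$ in $\mathcal C$.

For filtered categories $(I_j)_{j\in J}$, take
$$\mathcal B=\operatorname{Fun}\Big(\prod_jI_j,\mathcal V\Big),\qquad\mathcal D=\prod_j\operatorname{Fun}(I_j,\mathcal V),\qquad\mathcal E=\mathcal V^J.$$
Let $p$ be given by left Kan extension along the projections, let $q$ and $F$ be given by colimits, and let $H$ be the diagonal. Then $p_{\mathcal C}^r$ sends $(d_j)_j$ to the diagram $(i_j)_j\mapsto\prod_jd_j(i_j)$, and $\beta_{\mathcal C}$ is the map in (AB6).

Since $\operatorname{Mod}R$ satisfies (AB5) and (AB6), both squares are exact and both functors $F$ are left exact. By Proposition 4.1(a) and (c), the associated maps $i$ are left exact embeddings. The hypothesis and Proposition 4.1(a) now show that both transformations $\beta_{\mathcal C}$ are invertible.

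**Sufficiency.** This is a standard argument about compactly assembled categories; compare [H, §2] and [E].

In $\operatorname{Ind}(\mathcal C)$, kernels are computed levelwise. The product of ind-objects $d_j:I_j\to\mathcal C$ is the ind-object $(i_j)_j\mapsto\prod_jd_j(i_j)$. So (AB5) and (AB6) imply that the colimit functor $\ell:\operatorname{Ind}(\mathcal C)\to\mathcal C$ preserves limits.

Choose $\kappa$ such that $\mathcal C$ is locally $\kappa$-presentable, and let $\mathcal A$ be its category of $\kappa$-presentable objects. Restriction of presheaves gives a right adjoint $\rho$ to the inclusion $\operatorname{Ind}(\mathcal A)\subset\operatorname{Ind}(\mathcal C)$. The counit induces an isomorphism $\ell\rho\to\ell$: this holds on $\mathcal C$ by density, and both functors preserve filtered colimits.

Limits in $\operatorname{Ind}(\mathcal A)$ are obtained by applying $\rho$ to limits in $\operatorname{Ind}(\mathcal C)$. Hence the localization $\operatorname{Ind}(\mathcal A)\to\mathcal C$ preserves limits. It therefore has a fully faithful left adjoint, which is automatically $R$-linear. So $\mathcal C$ is a retract of $\operatorname{Ind}(\mathcal A)$.

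Finally, $\operatorname{Ind}(\mathcal A)\boxtimes_R\mathcal D$ is the category of left exact $R$-linear functors $\mathcal A^{\mathrm{op}}\to\mathcal D$, and the right adjoint of $\operatorname{Ind}(\mathcal A)\boxtimes_Ri$ is postcomposition with $i^r$. If $i$ is a left exact embedding, then $\operatorname{Ind}(\mathcal A)\boxtimes_Ri$ is postcomposition with $i$, which is fully faithful. Its retract $\mathcal C\boxtimes_Ri$ is then fully faithful too. ∎

## 8. Sharpness

Let $k$ be a field.

**Example 8.1: "abelian" cannot be dropped from Theorem B(5).** Let $\mathcal C$ be the category of injective linear maps $V_0\hookrightarrow V_1$. It is not abelian, since $(0\hookrightarrow k)\to(k\hookrightarrow k)$ is monic and epic but not invertible.

The category $\mathcal C$ is the localization of $\operatorname{Fun}(\Delta^1,\operatorname{Mod}k)$ that kills $(k\to0)$. Hence $\mathcal C\boxtimes_k\mathcal D$ is the localization of $\operatorname{Fun}(\Delta^1,\mathcal D)$ that kills all $(d\to0)$, which is the category of monomorphisms in $\mathcal D$. The target functor $\tau:\mathcal C\to\operatorname{Mod}k$ preserves colimits, and $\tau\boxtimes_k\mathcal D$ is again the target functor, so it is faithful. For an embedding $i:\mathcal D\to\mathcal E$ we have
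$$(\tau\boxtimes_k\mathcal E)\circ(\mathcal C\boxtimes_ki)\simeq i\circ(\tau\boxtimes_k\mathcal D).$$
Thus $\mathcal C\boxtimes_ki$ is always faithful.

**Example 8.2: embeddings between Grothendieck categories do not suffice.** Let $\mathcal C$ be the Grothendieck category of $t$-power torsion $k[t]$-modules. Its products are the torsion submodules of ordinary products. The product of the surjections $k[t]/t^n\to k$ misses $(1,1,\dots)$, so $\mathcal C$ fails Ab4\*.

We have $\mathcal C=\operatorname{colim}_n\operatorname{Mod}(k[t]/t^n)$ in $\mathrm{Pr}^L$. So $\mathcal C\boxtimes_k\mathcal D$ consists of sequences of $k[t]/t^n$-modules $X_n$ in $\mathcal D$ with identifications $X_n\cong\ker(t^n|X_{n+1})$. The functor $\mathcal C\boxtimes_k\mathcal D\to\operatorname{Mod}k[t]\boxtimes_k\mathcal D$ sends $(X_n)$ to $\operatorname{colim}X_n$, and its right adjoint sends $X$ to $(\ker(t^n|X))_n$.

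If $\mathcal D$ is Grothendieck, the unit is invertible by Ab5, so this functor is fully faithful. Since $\operatorname{Mod}k[t]$ is flat, it follows that $\mathcal C\boxtimes_k-$ preserves every embedding between Grothendieck categories.

**Example 8.3: "full" cannot be replaced by "conservative" in Theorem A.** Let $\mathcal V$ be spectra. Let $B=k[[x,y]]$, with maximal ideal $\mathfrak m$ and fraction field $K$. Let $\mathcal C\subset D(B)$ be the localizing subcategory with support $\{(0),\mathfrak m\}$.

Efimov [E, §6] shows that a localizing subcategory of the derived category of a commutative noetherian ring is dualizable exactly when its support is convex for inclusion of primes. So $\mathcal C$ is not dualizable.

On $\mathcal C$ there is a cofibre sequence of colimit-preserving endofunctors
$$\Gamma_{\mathfrak m}\to\mathrm{id}\to K\otimes_B-.$$
Its outer terms factor through the compactly generated, hence flat, categories $D_{\mathfrak m\text{-tors}}(B)$ and $D(K)$. Let $i:\mathcal D\to\mathcal E$ be an embedding, and suppose $\mathcal C\otimes i$ kills an object $Z$. By flatness, the images of $Z$ in $D_{\mathfrak m\text{-tors}}(B)\otimes\mathcal D$ and $D(K)\otimes\mathcal D$ vanish. The cofibre sequence then gives $Z=0$. Thus the exact functor $\mathcal C\otimes i$ is conservative for every embedding $i$.
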